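\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\argument}{\mathord{\,\cdot\,}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \rvert}

\theoremstyle{definition}
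\newtheorem{definition}{Definition}[section]
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{assumptions}[definition]{Assumptions}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Wigner negativity in Kerr lattices]{Wigner Negativity in Steady States of Kerr Lattices with Uniform Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady state of a driven Kerr resonator with linear loss has a non-negative Wigner function. Kuo, Motamedi, Hafezi, and Mehraban asked whether this is a general principle for bosonic systems with uniform linear loss. We show that it is not, and that it fails in the standard driven-dissipative Bose--Hubbard model. For every non-zero interaction, every detuning and loss rate, and every drive outside a discrete set, any sufficiently weak non-zero hopping makes the Wigner function of each pair of neighbouring sites negative somewhere. The estimate is independent of the size of the lattice. We also show that uniform loss does not limit the depth of the negativity: the end of a Bose--Hubbard chain with a single coherent drive can be arbitrarily close to the one-photon state. In both cases, no solution of the master equation with finite mean photon number is eventually Wigner positive.
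\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

Negative values of the Wigner function are an obstruction to simulating a bosonic system by sampling in phase space~\cite{MariEisert2012}, and photon loss tends to remove them. In a coherently driven network of linear resonators which all lose photons at rate $\kappa$, every Wigner function is non-negative from time $(\log 2)/\kappa$ on. A Kerr interaction keeps creating new negativity, so the long-time behaviour is then less clear. For a single resonator, the loss prevails. The steady state was found by Drummond and Walls~\cite{DrummondWalls1980}, and Kheruntsyan~\cite{Kheruntsyan1999} showed that its Wigner function is a Gaussian times the squared modulus of an entire function. This structure persists under two-photon driving and loss~\cite{Bartolo2016}. It is explained by the quantum absorber method~\cite{Stannigel2012,RobertsClerk2020}, which also solves certain many-mode models with a global Kerr interaction~\cite{RobertsClerk2023}.

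These results concern exactly solvable models. In their study of the complexity of bosonic steady states, Kuo, Motamedi, Hafezi, and Mehraban~\cite{Kuo2026} pose the following open question. For natural non-Gaussian systems with uniform linear loss, such as those with Kerr interaction, is non-negativity of the stationary Wigner function a general principle, or are there non-trivial instances of negativity?

Stationary negativity is known in neighbouring settings. It has been found numerically in filtered modes of the field \emph{emitted} by a driven two-level system~\cite{Quijandria2018} or by a Kerr parametric oscillator~\cite{Strandberg2021}. Moreover, excited states can be stabilized with the help of auxiliary modes that are much lossier than the mode of interest~\cite{Murch2012,Ma2017}. In the question above, however, the state is that of the resonators themselves, and they all decay at the same rate.

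We answer the question within the driven-dissipative Bose--Hubbard model (see, for instance,~\cite{LeBoite2013}), which has only on-site Kerr terms, linear hopping, and coherent drives. Our main result, Theorem~\ref{thm:weak-hopping}, says that Kheruntsyan's positivity is unstable. If identical Kerr resonators are coupled along any graph of bounded degree by a small hopping $J\neq 0$, then for all drives outside a discrete set, the Wigner function of two neighbours is at most $-\gamma\modulus{J}$ at a fixed point of phase space. Neither the constant $\gamma>0$ nor the admissible range of $J$ depends on the number of sites. Our second result, Theorem~\ref{thm:chain}, shows that in a chain driven at one end, the Wigner function of that end can come arbitrarily close to $-2/\pi$, the least value allowed for any state. We make no claim about computational hardness.

\subsection*{Organization of the article}

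Section~\ref{section:terminology} fixes the model and recalls the solution for one resonator in a form that suits us. Weakly coupled lattices are treated in Section~\ref{section:weak-hopping}, and the chain is constructed in Section~\ref{section:chain}. In Section~\ref{section:consequences}, we pass from steady states to solutions of the master equation.

\section{Terminology and preliminaries}
\label{section:terminology}

For a finite set $S$ of sites, the Fock space $\ell^2(\bbN_0^S)$ has the orthonormal basis $(\ket{m})_{m\in\bbN_0^S}$. We use multi-index notation and write $\rho_{mn}=\bra{m}\rho\ket{n}$. The annihilation operator at the site $j$ is $a_j$, and we put $N_j=a_j^*a_j$ and $N=\sum_j N_j$. The spectral projections of $N$ for $\{k\}$ and $[0,k]$ are denoted by $\Pi_k$ and $\Pi_{\leq k}$.

\subsection*{States and Wigner functions}

A \emph{state} is a positive operator $\rho$ of trace one. We write $\mean{X}=\Tr(\rho X)$ when the state is clear from the context, and $\rho_S$ for the reduced state on a subset $S$ of the sites. The \emph{Wigner function} of a trace class operator $\rho$ on $\ell^2(\bbN_0^S)$ is
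\begin{equation}\label{eq:wigner}
	W_\rho(\alpha)=(2/\pi)^{\modulus{S}}\Tr\big(\rho\, D_\alpha(-1)^N D_\alpha^*\big),\qquad \alpha\in\bbC^S,
\end{equation}
where $D_\alpha=\exp\sum_j(\alpha_ja_j^*-\bar\alpha_ja_j)$; see~\cite{CahillGlauber1969,Royer1977}. In particular, $W_\rho(\alpha)$ depends continuously on $\rho$ in the trace norm.

Let $\calX$ be the space of operators whose entries $\rho_{mn}$ decay faster than every exponential in $\modulus{m}+\modulus{n}$. For $\rho\in\calX$, the function $W_\rho$ is a Schwartz function, and integration over $\alpha_j$ corresponds to the partial trace $\Tr_j$. Hence, if a reduced state of $\rho$ has a Wigner function with a negative value, then so does $\rho$.

\subsection*{Kerr lattices}

The following setting is used in the whole article.

\begin{assumptions}
	\label{ass:model}
	Let $(\Omega,E)$ be a finite simple graph, let $\kappa>0$, and let $U$, $J$, $\Delta_j$, and $F_j$ (for $j\in\Omega$) be real numbers.
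	\begin{enumerate}[\upshape (a)]
		\item With $V_{\{i,j\}}=-(a_i^*a_j+a_j^*a_i)$, the Hamiltonian is
		\[
			H=\sum_{j\in\Omega}\Big(-\Delta_jN_j+\frac U2\,(a_j^*)^2a_j^2+F_j(a_j+a_j^*)\Big)+J\sum_{e\in E}V_e.
		\]
		\item The generator of the master equation is
		\[
			\calL\rho=-i[H,\rho]+\kappa\calD\rho,\qquad
			\calD\rho=\sum_{j\in\Omega}\Big(a_j\rho a_j^*-\frac12(N_j\rho+\rho N_j)\Big).
		\]
	\end{enumerate}
\end{assumptions}

The formal adjoints with respect to the trace are denoted by $\calL'$ and $\calD'$. Each entry of $\calL\rho$ involves only finitely many entries of $\rho$, so we can use the weakest notion of stationarity.

\begin{definition}
	A state $\rho$ is called a \emph{steady state} if $(\calL\rho)_{mn}=0$ for all $m$ and $n$.
\end{definition}

Our theorems hold for every steady state, so uniqueness will play no role.

\begin{proposition}
	\label{prop:existence}
	Under Assumptions~\ref{ass:model}, a steady state exists. Every steady state satisfies
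	\begin{equation}\label{eq:poisson}
		\mean{\Pi_k}\leq \frac{\nu^k}{k!}\quad\text{for all }k\in\bbN_0,\qquad\text{where }\nu=\frac{4}{\kappa^2}\sum_{j\in\Omega} F_j^2.
	\end{equation}
\end{proposition}

\begin{proof}
	Let $A=\sum_jF_ja_j$. Since $H-A-A^*$ commutes with $N$, we have
	\[
		\calL'\Pi_{\leq k}=\kappa(k+1)\Pi_{k+1}-i\,\Pi_kA\Pi_{k+1}+i\,\Pi_{k+1}A^*\Pi_k.
	\]
	Moreover, $2\norm{A\Pi_{k+1}}\leq\kappa\sqrt{\nu(k+1)}$. For any state, with $p_k=\mean{\Pi_k}$, the Cauchy--Schwarz inequality therefore gives
	\begin{equation}\label{eq:flux}
		\mean{\calL'\Pi_{\leq k}}\geq \kappa(k+1)p_{k+1}-\kappa\sqrt{\nu(k+1)p_kp_{k+1}}\geq\frac\kappa2\big((k+1)p_{k+1}-\nu p_k\big).
	\end{equation}
	In a steady state the left side vanishes, and \eqref{eq:poisson} follows by induction.

	For existence, compress $H$ and the operators $a_j$ to the range of $\Pi_{\leq R}$. The resulting finite-dimensional Lindblad generator has a stationary state, which obeys \eqref{eq:poisson} by the same argument. The states obeying \eqref{eq:poisson} form a compact set in the trace norm, and any limit point as $R\to\infty$ is a steady state.
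\end{proof}

As $\modulus{\rho_{mn}}^2\leq\rho_{mm}\rho_{nn}$, every steady state belongs to $\calX$. Consequently, $\mean{\calL'X}=0$ whenever $X$ is a polynomial in the operators $a_j,a_j^*$ or is of the form $q^{N_j}$, since all the sums involved converge absolutely.

\subsection*{Generating functions}

From here until the end of Section~\ref{section:weak-hopping}, all sites have the same parameters $\Delta_j=\Delta$ and $F_j=F>0$, and $U\neq0$. Entrywise complex conjugation turns steady states for $H$ into steady states for $-H$ and replaces $W_\rho(\alpha)$ by $W_\rho(\bar\alpha)$. After also rescaling time, we may thus carry out all proofs with $U=2$. We set
\[
	\eps=F^2,\qquad c=-\Delta-i\kappa/2,
\]
and denote by $\calL_0$ the generator with $J=0$, on whichever set $S$ of sites is being considered.

We identify an operator $\rho$ with the power series
\[
	K(z,w)=\sum_{m,n}K_{mn}z^mw^n,\qquad K_{mn}=\frac{\rho_{mn}}{F^{\modulus{m}+\modulus{n}}\sqrt{m!\,n!}}.
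\]
Then $a_j\rho$, $a_j^*\rho$, $\rho a_j^*$, and $\rho a_j$ correspond to $F\partial_{z_j}K$, $z_jK/F$, $F\partial_{w_j}K$, and $w_jK/F$, respectively. For $\theta>0$, let $X_\theta$ be the Hilbert space of power series with finite norm
\[
	\norm{K}_\theta^2=\sum_{m,n}\theta^{2(\modulus{m}+\modulus{n})}m!\,n!\,\modulus{K_{mn}}^2.
\]
Its elements are entire functions, point evaluations are continuous, and $\calX=\bigcap_\theta X_\theta$. Differential operators with polynomial coefficients are bounded from $X_\theta$ to $X_{\theta'}$ for $\theta'<\theta$. If $\theta>F$, then $X_\theta$ embeds continuously into the trace class, and partial traces are bounded for $\norm{\argument}_\theta$.

For an entire function $f$ of $z$, put $f^\sharp(w)=\overline{f(\bar w)}$. Likewise, if $A$ is a differential operator in $z$, then $A^\sharp$ is the operator in $w$ with conjugate coefficients. In one variable, let
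\[
	P=z\partial_z^2+c\,\partial_z+1\qquad\text{and}\qquad B=zP.
\]
We write $P_j$ and $B_j$ for their copies in the variable $z_j$, and $\bfB=\sum_{j\in S}B_j$. With this notation, $i\calL_0$ acts on power series as
\begin{equation}\label{eq:G}
	G_\eps=\bfB-\bfB^\sharp+\eps\sum_{j\in S}\big(\partial_{z_j}-\partial_{w_j}+i\kappa\,\partial_{z_j}\partial_{w_j}\big).
\end{equation}
This expression also makes sense for complex $\eps$. Observe that
\begin{equation}\label{eq:triangular}
	\bfB z^m=\lambda_mz^m+\sum_{j\in S}z_jz^m,\qquad
	\lambda_m=\sum_{j\in S}m_j(m_j-1+c),\qquad \im\lambda_m=-\frac\kappa2\modulus{m}.
\end{equation}

Wigner functions are obtained by means of $\calE_\eps=\exp(\eps\sum_j\partial_{z_j}\partial_{w_j})$. From $\binom{m+l}{l}\leq2^{\modulus{m}+\modulus{l}}$, we get
\[
	\sqrt{m!\,n!}\,\modulus{(\calE_\eps K)_{mn}}\leq\norm{K}_\theta\,(\sqrt2/\theta)^{\modulus{m}+\modulus{n}}\sum_{l\in\bbN_0^S}(2\modulus{\eps}/\theta^2)^{\modulus{l}}.
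\]
So $\calE_\eps\colon X_\theta\to X_{\theta/2}$ is bounded and holomorphic in $\eps$ for $\modulus{\eps}<\theta^2/2$. If $\rho\in\calX$ corresponds to $K$, then
\begin{equation}\label{eq:wigner-series}
	W_\rho(\alpha)=(2/\pi)^{\modulus{S}}e^{-2\modulus{\alpha}^2}\,(\calE_{-\eps}K)(2F\bar\alpha,2F\alpha).
\end{equation}
Indeed, for $\rho=\ket{m}\bra{n}$ this is the classical formula in terms of Laguerre polynomials~\cite{CahillGlauber1969}, and the general case follows by continuity.

\subsection*{The single resonator}

Moving $\calE_{-\eps}$ to the right of a differential operator replaces $z_j$ by $z_j-\eps\partial_{w_j}$ and $w_j$ by $w_j-\eps\partial_{z_j}$. This turns $B$ into
\[
	B-\eps\partial_w(2z\partial_z^2+c\,\partial_z+1)+\eps^2\partial_z^2\partial_w^2.
\]
Since $i\kappa=\bar c-c$, we obtain from \eqref{eq:G} that
\begin{equation}\label{eq:conjugated}
	\calE_{-\eps}G_\eps=(\bfB-\bfB^\sharp-2\eps Q)\,\calE_{-\eps},\qquad
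	Q=\sum_{j\in S}\big(\partial_{w_j}P_j-\partial_{z_j}P_j^\sharp\big),
\end{equation}
first on polynomials and then on $\calX$. Now, the entire function
\[
	\psi(z)=\sum_{k=0}^\infty\frac{(-z)^k}{k!\;c(c+1)\cdots(c+k-1)}
\]
satisfies $P\psi=0$, and $\psi\psi^\sharp\in\calX$. By \eqref{eq:conjugated}, the series $\calE_\eps(\psi\psi^\sharp)$ lies in the kernel of $\calL_0$. It represents a non-zero positive operator, because $\calE_\eps$ acts as $\rho\mapsto\sum_k a^k\rho\,(a^*)^k/k!$. Dividing by the trace, we get a steady state $\sigma\in\calX$ of one resonator with $\sigma_{00}>0$ and
\begin{equation}\label{eq:kheruntsyan}
	W_\sigma(\alpha)=\text{const}\cdot e^{-2\modulus{\alpha}^2}\modulus{\psi(2F\bar\alpha)}^2\geq0.
\end{equation}
This is Kheruntsyan's formula~\cite{Kheruntsyan1999}.

By applying a phase rotation $e^{i\varphi N}$, we obtain in the same way a steady state $\sigma(F')$ with non-negative Wigner function for the drive $F'a^*+\overline{F'}a$, where $F'\in\bbC\setminus\{0\}$. In the variables attached to the fixed number $F$, it is the normalization of $\calE_\eps\big(\psi(F'z/F)\,\psi^\sharp(\overline{F'}w/F)\big)$. Hence it depends smoothly on $F'$ in every space $X_\theta$.

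\section{Negativity for weak hopping}
\label{section:weak-hopping}

In this section we prove our main result.

\begin{theorem}
	\label{thm:weak-hopping}
	Let $\kappa>0$, $U\neq0$, and $\Delta\in\bbR$. There is a set $\calF\subseteq(0,\infty)$, with only finitely many points in each bounded interval, such that for every $F\in(0,\infty)\setminus\calF$ and $d\in\bbN$ there exist $\alpha_0,\alpha_+,\alpha_-\in\bbC$ and $\gamma,J_0>0$ with the following property.

	Let Assumptions~\ref{ass:model} hold with $\Delta_j=\Delta$ and $F_j=F$ for all $j$, on a graph whose degrees are at most $d$. If $0<\pm J<J_0$, then every steady state $\rho$ satisfies
	\[
		W_{\rho_e}(\alpha_0,\alpha_\pm)\leq-\gamma\modulus{J}\qquad\text{for every edge }e\in E.
	\]
	In particular, $W_\rho$ takes negative values if the graph has an edge.
\end{theorem}

The point $\alpha_0$ will be a zero of $W_\sigma$. On the slice $\{\alpha_0\}\times\bbC$, the term of order zero in $J$ then vanishes, and the term of order one turns out to have integral zero. It must therefore change sign unless it vanishes identically. The main work is to exclude the latter possibility, which is done in Proposition~\ref{prop:non-vanishing}.

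Formal expansions of steady states in a coupling constant are common in the physics literature; see, for example,~\cite{LiPetruccioneKoch2014}. Our first two lemmas make the expansion rigorous and uniform in the graph.

\begin{lemma}
	\label{lem:local-bound}
	For all $\theta>F$ and $d\in\bbN$, there exist $J_1,C>0$ such that, on each graph with degrees at most $d$ and for $\modulus{J}\leq J_1$, every steady state satisfies $\norm{\rho_S}_\theta\leq C$ whenever $\modulus{S}\leq4$.
\end{lemma}

\begin{proof}
	Let $q=(\theta/F)^8>1$. Choose a site $j$ for which $M=\mean{N_jq^{N_j}}$ is largest; this number is finite by Proposition~\ref{prop:existence}. With $b=F-J\sum_{i\sim j}a_i$, we have
	\[
		\calL'q^{N_j}=(q-1)\big(i\,b^*q^{N_j}a_j-i\,a_j^*q^{N_j}b-\kappa\,a_j^*q^{N_j}a_j\big).
	\]
	The expectation of this operator is zero. So by the Cauchy--Schwarz inequality,
	\[
		M/q=\mean{a_j^*q^{N_j}a_j}\leq4\kappa^{-2}\mean{b^*b\,q^{N_j}}.
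	\]
	Using $b^*b\leq2F^2+2J^2d\sum_{i\sim j}N_i$ and $N_iq^{N_j}\leq N_iq^{N_i}+N_jq^{N_j}$, we arrive at
	\[
		M\leq 8q\kappa^{-2}\big(F^2\mean{q^{N_j}}+2J^2d^2M\big).
	\]
	If $32qJ^2d^2\leq\kappa^2$, then $M\leq C_1\mean{q^{N_j}}$ with $C_1=16qF^2/\kappa^2$. Since $q^k\leq q^{2C_1}+kq^k/(2C_1)$ for all $k\in\bbN_0$, this yields $M\leq2C_1q^{2C_1}$.

	Finally, $\norm{\rho_S}_\theta$ is the Hilbert--Schmidt norm of the positive operator $(\theta/F)^N\rho_S(\theta/F)^N$ and is thus bounded by its trace. H\"older's inequality gives
	\[
		\norm{\rho_S}_\theta\leq\Big\langle\prod_{i\in S}q^{N_i/4}\Big\rangle\leq\max_{i}\,\mean{q^{N_i}}\leq1+M.\qedhere
	\]
\end{proof}

Let $\pi_0$ be the projection of a power series onto its constant term. In order to invert $\calL_0$ modulo its kernel, we consider
\[
	T_\eps=\pi_0+(I-\pi_0)G_\eps.
\]
Its domain in $X_\theta$ is taken to be that of the diagonal operator $\Lambda$ given by $\Lambda1=1$ and $\Lambda z^mw^n=(\lambda_m-\bar\lambda_n)z^mw^n$ for $(m,n)\neq(0,0)$. This domain contains $\calX$.

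\begin{lemma}
	\label{lem:fredholm}
	Let $\theta>0$ and $\modulus{S}\leq3$. Then $T_\eps$ is invertible in $X_\theta$ for all $\eps$ in the disc $\modulus{\eps}<\theta^2/3$ outside a set which has no accumulation point in the disc and does not contain $0$. The inverse is meromorphic in $\eps$.

	If $\eps=F^2\in(0,\theta^2/3)$ is a point of invertibility, then the following assertions hold.
	\begin{enumerate}[\upshape (i)]
		\item For every $\theta'\geq\theta$, there exists $C>0$ such that
		\[
			\norm{\xi-(\Tr\xi)\,\sigma^{\otimes S}}_{\theta'}\leq C\norm{\calL_0\xi}_{\theta'}\qquad\text{for all }\xi\in\calX.
		\]
		\item If $\zeta\in\calX$ has trace zero, then $\xi=T_\eps^{-1}\zeta$ lies in $\calX$ and solves $G_\eps\xi=\zeta$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	In the orthonormal basis of $X_\theta$ formed by the normalized monomials, $z_j$ and $\partial_{z_j}$ are weighted shifts with weights $\theta\sqrt{m_j+1}$ and $\sqrt{m_j}/\theta$; similarly for $w_j$ and $\partial_{w_j}$. By \eqref{eq:triangular}, we have $\modulus{\lambda_m-\bar\lambda_n}\geq\kappa(\modulus{m}+\modulus{n})/2$. It follows that
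	\[
		T_\eps\Lambda^{-1}=I+i\kappa\eps\,(I-\pi_0)\sum_{j\in S}\partial_{z_j}\partial_{w_j}\Lambda^{-1}+C_\eps,
	\]
	where the middle term has norm at most $3\modulus{\eps}/\theta^2<1$. The remainder $C_\eps$ is affine in $\eps$. It is a finite sum of weighted shifts whose weights tend to zero, and is hence compact. So $T_\eps\Lambda^{-1}$ is a holomorphic family of Fredholm operators of index zero. Induction on the degree, using \eqref{eq:triangular}, shows that $T_0$ is injective. The first part of the lemma now follows from the analytic Fredholm theorem~\cite[Theorem~VI.14]{ReedSimon1980}.

	Let $\eps=F^2$ be a point of invertibility and $\theta'\geq\theta$. In the smaller space $X_{\theta'}$, the operator $T_\eps$ is again injective and of index zero, hence invertible.

	(i) Choose $t\in\bbC$ such that $\xi'=\xi-t\sigma^{\otimes S}$ has no constant term. Then $T_\eps\xi'=(I-\pi_0)G_\eps\xi$, and so $\norm{\xi'}_{\theta'}\leq C\norm{\calL_0\xi}_{\theta'}$. The claim follows because $\Tr\xi-t=\Tr\xi'$ and the trace is continuous on $X_{\theta'}$.

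	(ii) We have $\xi\in X_{\theta'}$ for all $\theta'\geq\theta$, that is, $\xi\in\calX$. The series $G_\eps\xi-\zeta$ is constant, so it represents a multiple of $\ket0\bra0$. Its trace is zero, and therefore it vanishes.
\end{proof}

We also need some information on $\psi$. Let $\calG$ denote the space of entire functions $f$ of one variable such that
\[
	\modulus{f(z)}\leq C(1+\modulus{z})^Ae^{2\modulus{\im\sqrt z}}\qquad(z\in\bbC)
\]
for some constants $C$ and $A$.

\begin{lemma}
	\label{lem:bessel}
	\begin{enumerate}[\upshape (i)]
		\item If $f$ is entire and $(B-\mu)f\in\calG$ for some $\mu\in\bbC$, then $f,f'\in\calG$. In particular, $\psi,\psi'\in\calG$.
		\item The function $\psi$ has infinitely many zeros, and they are simple.
		\item If $f\in\calG$ vanishes at every zero of $\psi$, then $f/\psi$ is a polynomial.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(i) Let $\phi=(B-\mu)f$ and $y(x)=f(x^2/4)$. Then
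	\[
		y''+y=-\frac{2c-1}{x}\,y'+\frac{4\mu}{x^2}\,y+\frac{4}{x^2}\,\phi(x^2/4).
	\]
	Along the ray $x=te^{i\vartheta}$, the equation $y''+y=0$ is a first order system for $(y,y')$ whose matrix has Hermitian part of norm $\modulus{\sin\vartheta}$. Hence
	\[
		u(t)=e^{-t\modulus{\sin\vartheta}}\big(\modulus{y(x)}^2+\modulus{y'(x)}^2\big)^{1/2}
	\]
	satisfies $u'\leq Cu/t+Ct^A$ for almost every $t\geq1$, with constants independent of $\vartheta$. By Gr\"onwall's inequality, $u$ is bounded by a polynomial, uniformly in $\vartheta$.

	(ii) In terms of the Bessel function $\mathsf J_{c-1}$, we have $\psi(x^2/4)=\Gamma(c)(x/2)^{1-c}\mathsf J_{c-1}(x)$. Hankel's expansion~\cite[Section~7.21]{Watson1944} shows that, as $x\to\infty$ in $\re x\geq0$,
	\begin{equation}\label{eq:hankel}
		\psi(x^2/4)=C_0\,x^{1/2-c}\Big(\cos(x-\omega)+O\big(e^{\modulus{\im x}}/\modulus{x}\big)\Big),
	\end{equation}
	where $C_0\neq0$ and $\omega=(2c-1)\pi/4$. So there are infinitely many zeros by Rouch\'e's theorem. They are simple because $\psi(0)=1$ and the equation $P\psi=0$ has no singular point in $\bbC$ other than $0$.

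	(iii) For large $k\in\bbN$, the half-circle $\modulus{x}=\re\omega+k\pi$, $\re x\geq0$, has distance at least $1$ from the zeros of $\cos(x-\omega)$. On these half-circles, $\modulus{\cos(x-\omega)}$ is thus bounded below by a fixed positive multiple of $e^{\modulus{\im x}}$. By \eqref{eq:hankel}, the entire function $f/\psi$ is polynomially bounded on a sequence of circles with radii tending to infinity. Cauchy's estimates finish the proof.
\end{proof}

We can now examine the effect of a single edge. Let $S=\{1,2\}$ and $V=V_{\{1,2\}}$.

\begin{proposition}
	\label{prop:non-vanishing}
	Let $R>0$. For all but finitely many $F$ with $F^2\in(0,R]$, there exist an operator $\tau\in\calX$ of trace zero and a zero $\alpha_0$ of $W_\sigma$ such that
	\begin{equation}\label{eq:first-order}
		\calL_0\tau=i[V,\sigma\otimes\sigma]
	\end{equation}
	and $W_\tau(\alpha_0,\argument)$ is not identically zero.
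\end{proposition}

\begin{proof}
	\emph{Step 1: Reduction to small $\eps$.} Put $\theta=2\sqrt R$ and
	\[
		\Psi(z)=\psi(z_1)\psi(z_2),\qquad Y=z_1\partial_{z_2}+z_2\partial_{z_1}.
	\]
	The map $\rho\mapsto-[V,\rho]$ acts on power series as $Y-Y^\sharp$, which commutes with $\calE_\eps$. By Lemma~\ref{lem:fredholm}, the function
	\[
		s(\eps)=\calE_{-\eps}\,T_\eps^{-1}\,\calE_\eps\,(Y-Y^\sharp)(\Psi\Psi^\sharp)\in X_{\theta/2}
	\]
	is meromorphic for $\modulus{\eps}<4R/3$ and holomorphic at $0$.

	Let $\eps=F^2$ be a point of invertibility. Recall that $\sigma\otimes\sigma$ is a positive multiple of $\calE_\eps(\Psi\Psi^\sharp)$. So by Lemma~\ref{lem:fredholm}(ii), a positive multiple of $\calE_\eps s(\eps)$ belongs to $\calX$ and solves \eqref{eq:first-order}. Subtracting a multiple of $\sigma\otimes\sigma$ gives a solution $\tau$ of trace zero. The subtraction does not change the Wigner function on $\{\alpha_0\}\times\bbC$ if $W_\sigma(\alpha_0)=0$.

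	Write $s(\eps)=s_0+\eps s_1+\dots$ near $0$. We will find $z\in\bbC^2$ such that
	\begin{equation}\label{eq:goal}
		\psi(z_1)=0\qquad\text{and}\qquad s_1(z,\bar z)\neq0.
	\end{equation}
	Then the meromorphic function $\eps\mapsto s(\eps)(z,\bar z)$ has only finitely many zeros in $[0,R]$. In view of \eqref{eq:wigner-series} and \eqref{eq:kheruntsyan}, the proposition follows with $\alpha_0=\bar z_1/(2F)$.

	\emph{Step 2: Computation of $s_1$.} For small $\eps>0$, Lemma~\ref{lem:fredholm}(ii) and \eqref{eq:conjugated} give $(\bfB-\bfB^\sharp-2\eps Q)s(\eps)=(Y-Y^\sharp)(\Psi\Psi^\sharp)$. Thus
	\begin{equation}\label{eq:orders}
		(\bfB-\bfB^\sharp)s_0=(Y\Psi)\Psi^\sharp-\Psi(Y\Psi)^\sharp,\qquad(\bfB-\bfB^\sharp)s_1=2Qs_0.
	\end{equation}
	To solve these equations, we use two consequences of \eqref{eq:triangular}. Firstly, a power series in the kernel of $\bfB-\bfB^\sharp$ is determined by its constant term, so this kernel is spanned by $\Psi\Psi^\sharp$. Secondly, let $\mu\in\{0,\bar c\}$ and let $r$ be entire on $\bbC^2$, with $r(0)=0$ if $\mu=0$. Then $(\bfB-\mu)f=r$ has an entire solution. Indeed, the Taylor coefficients $f_m$ can be found recursively. For each $t>0$, the numbers $b_k=t^k\max_{\modulus{m}=k}\modulus{f_m}$ satisfy $\frac{\kappa}{2}k\,b_k\leq2t\,b_{k-1}+C_t$, and so they are bounded.

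	Choose an entire function $\Phi$ with $\bfB\Phi=Y\Psi$. Up to a multiple of $\Psi\Psi^\sharp$, we then have $s_0=\Phi\Psi^\sharp+\Psi\Phi^\sharp$. Define
	\[
		r_1=P_1\Phi-\partial_{z_2}\Psi,\qquad r_2=P_2\Phi-\partial_{z_1}\Psi.
	\]
	The equation for $\Phi$ says that
	\begin{equation}\label{eq:syzygy}
		z_1r_1+z_2r_2=0.
	\end{equation}
	In particular, $r_1$ vanishes for $z_2=0$ and $r_2$ vanishes for $z_1=0$. As $P_j\Psi=0$, we get
	\[
		Qs_0=\sum_{j=1}^2\Big((P_j\Phi)(\partial_{z_j}\Psi)^\sharp-(\partial_{z_j}\Psi)(P_j\Phi)^\sharp\Big)
		=\sum_{j=1}^2\Big(r_j(\partial_{z_j}\Psi)^\sharp-(\partial_{z_j}\Psi)\,r_j^\sharp\Big),
	\]
	since the four products of two derivatives of $\Psi$ cancel.

	Differentiating $P\psi=0$ yields $P\psi'=-\psi''$, and so
	\begin{equation}\label{eq:derivative}
		B\psi'=-z\psi''=c\psi'+\psi.
	\end{equation}
	Therefore the functions $\chi_j=\partial_{z_j}\Psi+\Psi/c$ satisfy $\bfB\chi_j=c\chi_j$. Choose entire functions $f_0,f_1,f_2$ with
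	\[
		\bfB f_0=-2(r_1+r_2)/\bar c,\qquad(\bfB-\bar c)f_j=2r_j\quad(j=1,2).
	\]
	Substitution into the second equation of \eqref{eq:orders} shows that, up to a multiple of $\Psi\Psi^\sharp$,
	\[
		s_1=f_0\Psi^\sharp+\Psi f_0^\sharp+\sum_{j=1}^2\big(f_j\chi_j^\sharp+\chi_jf_j^\sharp\big).
	\]
	If $\psi(z_1)=0$, then $\Psi$ and $\chi_2$ vanish at $z$, and we are left with
	\begin{equation}\label{eq:s1}
		s_1(z,\bar z)=2\re\Big(f_1(z_1,z_2)\,\overline{\psi'(z_1)\psi(z_2)}\Big).
	\end{equation}

	\emph{Step 3: Two equations in one variable.} Setting $z_2=0$ in the equation for $f_1$ gives $(B-\bar c)f_1(\argument,0)=0$, whence $f_1(\argument,0)=0$ by \eqref{eq:triangular}. Consider the entire functions
	\[
		g=\partial_{z_2}f_1(\argument,0)\qquad\text{and}\qquad h=r_2(\argument,0),
	\]
	whose variable we call $z$ in the remaining formulas. Comparing the coefficients of $z_2$ in the equation for $f_1$ and in \eqref{eq:syzygy}, we find
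	\begin{equation}\label{eq:g}
		(B+c-\bar c)g=-2h/z.
	\end{equation}
	Next, write $\Phi=\Phi_0(z_1)+z_2\Phi_1(z_1)+\dots$, so that $h=c\Phi_1+\Phi_0-\psi'$. Since $\psi'(0)=-1/c$ and $\psi''(0)=1/(c(c+1))$, the equation $\bfB\Phi=Y\Psi$ implies
	\[
		B\Phi_0=-\frac{z\psi}{c},\qquad(B+c)\Phi_1+\Phi_0=\frac{z\psi}{c(c+1)}+\psi'.
	\]
	Together with \eqref{eq:derivative}, this gives
	\begin{equation}\label{eq:h}
		(B+c)h=-c\psi'-\Big(1+\frac{z}{c(c+1)}\Big)\psi.
	\end{equation}
	Applying Lemma~\ref{lem:bessel}(i) to \eqref{eq:h} and then to \eqref{eq:g}, we see that $h$ and $g$ belong to $\calG$.

	\emph{Step 4: Proof of \eqref{eq:goal}.} Suppose that no point satisfies \eqref{eq:goal}, and let $z_1$ be any zero of $\psi$. Then $\psi'(z_1)\neq0$. By \eqref{eq:s1}, the meromorphic function $f_1(z_1,\argument)/(\psi'(z_1)\psi)$ takes only imaginary values, so it is constant. It vanishes at the origin, and hence $g(z_1)=0$. Lemma~\ref{lem:bessel}(iii) now shows that $g$ is a polynomial multiple of $\psi$. In particular, $g$ lies in
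	\[
		\calM=\{p\,\psi+q\,z\psi':p,q\text{ polynomials}\}.
	\]
	This space is invariant under multiplication by $z$. It is also invariant under $z\partial_z$, because $z(z\psi')'=(1-c)z\psi'-z\psi$. So it is invariant under $B=(z\partial_z)^2+(c-1)z\partial_z+z$. Thus \eqref{eq:g} implies $h\in\calM$, and then \eqref{eq:h} implies $\psi'\in\calM$, as $c\neq0$. This means that $(1-zq)\psi'=p\psi$ for some polynomials $p$ and $q$. By Lemma~\ref{lem:bessel}(ii), the polynomial $1-zq$ has infinitely many zeros. But its value at the origin is $1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak-hopping}]
	It suffices to fix $R>0$ and to prove the assertion for all but finitely many $F$ with $F^2\leq R$. Let $\theta=2\sqrt R$. We discard the finitely many values excluded in Proposition~\ref{prop:non-vanishing}, as well as those excluded in Lemma~\ref{lem:fredholm} for one, two, or three sites. For a remaining value $F$, let $\tau$ and $\alpha_0$ be as in Proposition~\ref{prop:non-vanishing}. By Lemma~\ref{lem:fredholm}(i), $\tau$ is the only solution of \eqref{eq:first-order} in $\calX$ with trace zero. It is therefore self-adjoint, and $W_\tau$ is real.

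	We first show that $W_\tau(\alpha_0,\argument)$ changes sign. On a single site, let
	\[
		\beta=\Tr(a\sigma),\qquad V_0=-(\beta a^*+\bar\beta a),\qquad\eta=\frac{d}{dt}\Big|_{t=0}\sigma(F-t\beta)\in\calX.
	\]
	Then $\Tr\eta=0$, and differentiating the steady state equation gives
	\begin{equation}\label{eq:mean-field}
		\calL_0\eta=i[V_0,\sigma]=i\Tr_2[V,\sigma\otimes\sigma].
	\end{equation}
	The function $t\mapsto W_{\sigma(F-t\beta)}(\alpha_0)$ is non-negative and vanishes at $t=0$, so $W_\eta(\alpha_0)=0$. By \eqref{eq:first-order}, the operator $\Tr_2\tau$ also solves \eqref{eq:mean-field} and has trace zero. Hence $\Tr_2\tau=\eta$ by Lemma~\ref{lem:fredholm}(i), and
	\[
		\int_{\bbC}W_\tau(\alpha_0,\alpha)\,d^2\alpha=W_\eta(\alpha_0)=0.
	\]
	The integrand is continuous and not identically zero. So there exist $\alpha_\pm\in\bbC$ and $\gamma>0$ with $\pm W_\tau(\alpha_0,\alpha_\pm)\leq-2\gamma$.

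	Now let $\rho$ be a steady state on a graph with degrees at most $d$. In what follows, $\modulus{J}$ is so small that Lemma~\ref{lem:local-bound} applies with $4\theta$ in place of $\theta$. The constants in the $O$-terms depend on $d$, but not otherwise on the graph, nor on $\rho$. Taking a partial trace in $\calL\rho=0$ yields
	\begin{equation}\label{eq:hierarchy}
		\calL_0\rho_S=iJ\sum_{e\in E,\ e\cap S\neq\emptyset}\Tr_{e\setminus S}[V_e,\rho_{S\cup e}].
	\end{equation}
	For $\modulus{S}\leq3$, the sum has at most $3d$ terms, each involving at most four sites. By Lemma~\ref{lem:local-bound}, the right side is $O(J)$ in $X_{2\theta}$. Lemma~\ref{lem:fredholm}(i) thus gives
	\[
		\norm{\rho_S-\sigma^{\otimes S}}_{2\theta}=O(J)\qquad\text{whenever }\modulus{S}\leq3.
	\]
	Let $S$ be an edge whose endpoints have degrees $d_1$ and $d_2$. We insert the last estimate into \eqref{eq:hierarchy} and use \eqref{eq:first-order} and \eqref{eq:mean-field}. This shows that
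	\[
		\xi=\rho_S-\sigma\otimes\sigma-J\big(\tau+(d_1-1)\,\eta\otimes\sigma+(d_2-1)\,\sigma\otimes\eta\big)
	\]
	satisfies $\norm{\calL_0\xi}_\theta=O(J^2)$. Since $\Tr\xi=0$, Lemma~\ref{lem:fredholm}(i) implies that $\xi=O(J^2)$ in $X_\theta$, and hence in the trace norm. Both $W_\sigma$ and $W_\eta$ vanish at $\alpha_0$, so for $\pm J>0$ we conclude that
	\[
		W_{\rho_S}(\alpha_0,\alpha_\pm)=J\,W_\tau(\alpha_0,\alpha_\pm)+O(J^2)\leq-2\gamma\modulus{J}+O(J^2).
	\]
	This is at most $-\gamma\modulus{J}$ once $\modulus{J}$ is small enough.
\end{proof}

\begin{remarks}
	(a) Hopping, interaction, and drive are all needed. For $J=0$, the product of copies of $\sigma$ is a steady state. For $U=0$, a coherent state is one, and for $F=0$, the vacuum is one. All of these have non-negative Wigner functions.

	(b) We do not know whether $\calF$ can be taken to be empty, nor whether the negativity persists for all $J\neq0$.
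\end{remarks}

\section{Almost maximal negativity}
\label{section:chain}

The negative values in Theorem~\ref{thm:weak-hopping} are small, which leaves open whether an approximate positivity principle might hold. The next result rules this out. Note that by \eqref{eq:wigner}, the Wigner function of a single mode is never less than $-2/\pi$.

\begin{theorem}
	\label{thm:chain}
	For every $\delta>0$, there is a system as in Assumptions~\ref{ass:model} on a path with sites $0,\dots,L$, with $\Delta_1=\dots=\Delta_L$ and $F_1=\dots=F_L=0$, for which every steady state satisfies
	\[
		\bra1\rho_{\{0\}}\ket1\geq1-\delta\qquad\text{and hence}\qquad W_{\rho_{\{0\}}}(0)\leq-\frac2\pi(1-2\delta).
	\]
\end{theorem}

The physical mechanism is familiar from reservoir engineering~\cite{Murch2012}: a driven two-level system relaxes to its lower dressed state if it is coupled to a resonant bath. Here no lossier mode is available as a bath, and the length of the chain takes over this role.

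\begin{proof}[Proof of Theorem~\ref{thm:chain}]
	Fix $\varphi\in(0,\pi/2)$ and $L\geq2$. Let $\ell=\cos^2\varphi$ and
	\[
		\ket{u}=\cos\varphi\,\ket0+\sin\varphi\,\ket1,\qquad\ket{v}=\sin\varphi\,\ket0-\cos\varphi\,\ket1.
	\]
	We choose $\Delta_0=-\cos2\varphi$ and $F_0=-\sin\varphi\cos\varphi$, while $\Delta_j=-1$ and $F_j=0$ for $j\geq1$. Let $m(J,\kappa,U)$ be the supremum of $1-\bra u\rho_{\{0\}}\ket u$ over all steady states. We claim that
	\begin{equation}\label{eq:limits}
		m_*:=\limsup_{J\downarrow0}\ \limsup_{\kappa\downarrow0}\ \limsup_{U\to\infty}\ m(J,\kappa,U)\leq\frac{12}{\ell^2(L+1)}.
	\end{equation}
	Since $\bra1\rho_{\{0\}}\ket1\geq\sin^2\varphi-\sqrt{m(J,\kappa,U)}$, the theorem follows by taking first $\varphi$ close to $\pi/2$ and then $L$ large. To prove \eqref{eq:limits}, we pass to limits of states three times, each time along a sequence that realizes the respective upper limit.

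	\emph{Step 1: $U\to\infty$.} The bound \eqref{eq:poisson} does not involve $U$. So along a subsequence, the steady states converge to a state $\rho$, together with all their moments. Let $\Theta=\sum_jN_j(N_j-1)$ and $H'=H-\frac U2\Theta$. Dividing the steady state equation by $U$ shows that $\rho$ commutes with $\Theta$. We also have $\calL'\Theta=i[H',\Theta]-2\kappa\Theta$. The expectation of this operator vanishes for all $U$, and that of the commutator vanishes in the limit. Therefore $\mean{\Theta}=0$ in the state $\rho$. In other words, $\rho$ is supported on the subspace $(\bbC^2)^{\otimes(L+1)}$ with at most one photon per site.

	The entries of the steady state equation within this subspace do not contain $U$. In the limit, they say that
	\begin{equation}\label{eq:hard-core}
		-i[H_0+JH_1,\rho]+\kappa\calD\rho=0,
	\end{equation}
	where from now on $a_j$ stands for $\ket0\bra1$ at the site $j$, and
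	\[
		H_0=\ket v\bra v+\sum_{j=1}^LN_j,\qquad H_1=-\sum_{j=0}^{L-1}(a_j^*a_{j+1}+a_{j+1}^*a_j).
	\]
	Here $\ket v\bra v$ acts on the site $0$ and equals $\sin^2\varphi-\Delta_0N_0+F_0(a_0+a_0^*)$.

	\emph{Step 2: $\kappa\downarrow0$ and $J\downarrow0$.} The dimension is now finite. Pairing \eqref{eq:hard-core} with $H_0+JH_1$ gives $\mean{\calD'(H_0+JH_1)}=0$. A limit state for $\kappa\downarrow0$ retains this identity and commutes with $H_0+JH_1$. If $Z_k$ are the eigenprojections of $H_0$, it follows that $Z_k[H_1,\rho]Z_k=0$ for all $k$.

	Letting $J\downarrow0$, we obtain a state, again called $\rho$, with the following properties. It commutes with $H_0$, and hence with $\widetilde H_1=\sum_kZ_kH_1Z_k$. Moreover,
	\[
		\mean{\calD'H_0}=0\qquad\text{and}\qquad\bra v\rho_{\{0\}}\ket v=m_*.
	\]
	As $\calD'N_j=-N_j$ and $\norm{\calD'(\ket v\bra v)}\leq2$, the first equation gives $\sum_{j\geq1}\mean{N_j}\leq2$. Thus $\mean{H_0}\leq3$.

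	\emph{Step 3: Distribution of the excitations.} Let $b_0=-\ket u\bra v$ and $b_j=a_j$ for $j\geq1$, so that $H_0=\sum_{j=0}^Lb_j^*b_j$. Because $\bra u a_0\ket v=-\ell$, we have
	\[
		\widetilde H_1=-\sum_{i,j=0}^LM_{ij}\,b_i^*b_j,
	\]
	where $M$ is the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\ell,1,\dots,1$. As in~\cite{LiebSchultzMattis1961}, we pass to the Jordan--Wigner operators $f_j=b_j\prod_{i<j}(1-2b_i^*b_i)$. They obey the canonical anticommutation relations, and the formulas for $H_0$ and $\widetilde H_1$ remain true with $f_j$ in place of $b_j$.

	The matrix $\Gamma_{ij}=\mean{f_j^*f_i}$ is positive semidefinite, has trace $\mean{H_0}\leq3$, and satisfies $\Gamma_{00}=m_*$. The identities $\mean{[\widetilde H_1,f_j^*f_i]}=0$ say that $\Gamma$ commutes with $M$. Since $M$ has simple spectrum, $\Gamma$ is diagonal in an eigenbasis of $M$. Hence
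	\begin{equation}\label{eq:weights}
		m_*\leq3\max\big\{\modulus{x_0}^2/\norm{x}^2:x\text{ is an eigenvector of }M\big\}.
	\end{equation}
	We have $\norm{M}<2$, so each eigenvalue is of the form $2\cos\vartheta$ with $\vartheta\in(0,\pi)$. Put $n=L+1$. Solving the eigenvalue equation from the far end of the chain gives, up to a scalar factor,
	\[
		x_j=\sin((n-j)\vartheta)\quad(1\leq j\leq L),\qquad \ell x_0=\sin(n\vartheta).
	\]
	By the addition formula, $\sin^2(n\vartheta)\leq2\sin^2(k\vartheta)+2\sin^2((n-k)\vartheta)$. Summing over $k=1,\dots,n$ and using $\ell\leq1$, we get
	\[
		n\ell^2x_0^2\leq4\sum_{k=1}^n\sin^2(k\vartheta)\leq4\norm{x}^2.
	\]
	Together with \eqref{eq:weights}, this proves \eqref{eq:limits}.
\end{proof}

\section{Consequences for the master equation}
\label{section:consequences}

Numerical experiments in~\cite{Kuo2026} show Kerr trajectories that become Wigner negative at intermediate times and then approach a Wigner positive steady state. In the systems considered above, the negativity is not transient, whatever the initial state. By a \emph{solution} we mean a family of states $(\rho(t))_{t\geq0}$ whose entries are continuously differentiable and satisfy $\dot\rho_{mn}=(\calL\rho)_{mn}$.

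\begin{corollary}
	\label{cor:dynamics}
	Let $(\rho(t))_{t\geq0}$ be a solution with $\Tr(N\rho(0))<\infty$. In the situation of Theorem~\ref{thm:weak-hopping}, we have
	\[
		\limsup_{T\to\infty}\frac1T\int_0^TW_{\rho(t)_e}(\alpha_0,\alpha_\pm)\,dt\leq-\gamma\modulus{J}\qquad\text{for every edge }e.
	\]
	In the situation of Theorem~\ref{thm:chain}, the same holds for $W_{\rho(t)_{\{0\}}}(0)$ with the bound $-\frac2\pi(1-2\delta)$.
\end{corollary}

\begin{proof}
	For $R\in\bbN$, we have $\min(N,R)=R-\sum_{k<R}\Pi_{\leq k}$. So \eqref{eq:flux} gives
	\[
		\frac{d}{dt}\mean{\min(N,R)}\leq\frac\kappa2\big(\nu-\mean{N\Pi_{\leq R}}\big).
	\]
	We integrate and let $R\to\infty$. This shows that the means $\bar\rho(T)=\frac1T\int_0^T\rho(t)\,dt$ satisfy
	\[
		\Tr(N\bar\rho(T))\leq\nu+\frac{2}{\kappa T}\Tr(N\rho(0)).
	\]
	Hence $\{\bar\rho(T):T\geq1\}$ is relatively compact in the trace norm. The entries of $\calL\bar\rho(T)=(\rho(T)-\rho(0))/T$ tend to zero, so every limit point as $T\to\infty$ is a steady state. Both assertions now follow from the respective theorem and the continuity of \eqref{eq:wigner} in $\rho$.
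\end{proof}

\begin{thebibliography}{99}

\bibitem{Bartolo2016}
N.~Bartolo, F.~Minganti, W.~Casteels, and C.~Ciuti, \emph{Exact steady state of a Kerr resonator with one- and two-photon driving and dissipation: Controllable Wigner-function multimodality and dissipative phase transitions}, Phys. Rev. A \textbf{94} (2016), 033841.

\bibitem{CahillGlauber1969}
K.~E. Cahill and R.~J. Glauber, \emph{Density operators and quasiprobability distributions}, Phys. Rev. \textbf{177} (1969), 1882--1902.

\bibitem{DrummondWalls1980}
P.~D. Drummond and D.~F. Walls, \emph{Quantum theory of optical bistability. I. Nonlinear polarisability model}, J. Phys. A \textbf{13} (1980), 725--741.

\bibitem{Kheruntsyan1999}
K.~V. Kheruntsyan, \emph{Wigner function for a driven anharmonic oscillator}, J. Opt. B \textbf{1} (1999), 225--233.

\bibitem{Kuo2026}
E.-J. Kuo, A.~Motamedi, M.~Hafezi, and S.~Mehraban, \emph{The computational complexity of bosonic Lindbladian fixed points}, preprint (2026), arXiv:2611.25519.

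\bibitem{LeBoite2013}
A.~Le~Boit\'e, G.~Orso, and C.~Ciuti, \emph{Steady-state phases and tunneling-induced instabilities in the driven dissipative Bose--Hubbard model}, Phys. Rev. Lett. \textbf{110} (2013), 233601.

\bibitem{LiPetruccioneKoch2014}
A.~C.~Y. Li, F.~Petruccione, and J.~Koch, \emph{Perturbative approach to Markovian open quantum systems}, Sci. Rep. \textbf{4} (2014), 4887.

\bibitem{LiebSchultzMattis1961}
E.~Lieb, T.~Schultz, and D.~Mattis, \emph{Two soluble models of an antiferromagnetic chain}, Ann. Physics \textbf{16} (1961), 407--466.

\bibitem{Ma2017}
R.~Ma, C.~Owens, A.~Houck, D.~I. Schuster, and J.~Simon, \emph{Autonomous stabilizer for incompressible photon fluids and solids}, Phys. Rev. A \textbf{95} (2017), 043811.

\bibitem{MariEisert2012}
A.~Mari and J.~Eisert, \emph{Positive Wigner functions render classical simulation of quantum computation efficient}, Phys. Rev. Lett. \textbf{109} (2012), 230503.

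\bibitem{Murch2012}
K.~W. Murch, U.~Vool, D.~Zhou, S.~J. Weber, S.~M. Girvin, and I.~Siddiqi, \emph{Cavity-assisted quantum bath engineering}, Phys. Rev. Lett. \textbf{109} (2012), 183602.

\bibitem{Quijandria2018}
F.~Quijandr\'ia, I.~Strandberg, and G.~Johansson, \emph{Steady-state generation of Wigner-negative states in one-dimensional resonance fluorescence}, Phys. Rev. Lett. \textbf{121} (2018), 263603.

\bibitem{ReedSimon1980}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics. I: Functional analysis}, revised ed., Academic Press, New York, 1980.

\bibitem{RobertsClerk2020}
D.~Roberts and A.~A. Clerk, \emph{Driven-dissipative quantum Kerr resonators: New exact solutions, photon blockade and quantum bistability}, Phys. Rev. X \textbf{10} (2020), 021022.

\bibitem{RobertsClerk2023}
D.~Roberts and A.~A. Clerk, \emph{Competition between two-photon driving, dissipation, and interactions in bosonic lattice models: An exact solution}, Phys. Rev. Lett. \textbf{130} (2023), 063601.

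\bibitem{Royer1977}
A.~Royer, \emph{Wigner function as the expectation value of a parity operator}, Phys. Rev. A \textbf{15} (1977), 449--450.

\bibitem{Stannigel2012}
K.~Stannigel, P.~Rabl, and P.~Zoller, \emph{Driven-dissipative preparation of entangled states in cascaded quantum-optical networks}, New J. Phys. \textbf{14} (2012), 063014.

\bibitem{Strandberg2021}
I.~Strandberg, G.~Johansson, and F.~Quijandr\'ia, \emph{Wigner negativity in the steady-state output of a Kerr parametric oscillator}, Phys. Rev. Research \textbf{3} (2021), 023041.

\bibitem{Watson1944}
G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
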